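\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[DIV=11]{typearea}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered,nokwfunc]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\outd}{out}
\newcommand{\Rev}{\mathit{Rev}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\explore}{\textup{\texttt{Explore}}}
\newcommand{\localsearch}{\textup{\texttt{LocalSearch}}}
\newcommand{\hitting}{\textup{\texttt{HittingSet}}}
\newcommand{\findcut}{\textup{\texttt{FindCut}}}
\newcommand{\decompose}{\textup{\texttt{Decompose}}}
\DontPrintSemicolon

\title{Finding $k$-Edge and $k$-Vertex Strongly Connected Components
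in Quadratic Time by Plain Graph Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Henzinger, Krinninger, and
Loitzenbauer that the 2-edge and 2-vertex strongly connected components of a
directed graph with $n$ vertices can be computed deterministically in time
$O(n^2)$. The original proof combines a hierarchy of sparse subgraphs with
linear-time algorithms for dominators. Ours uses neither: the algorithm consists
of graph searches, path reversals, and a greedy hitting set. The same proof
gives time $O(n^2)$ for the $k$-edge and $k$-vertex strongly connected components
for every constant~$k$, where the original bounds for $k>2$ were $O(n^2\log n)$
and $O(n^3)$, respectively.
\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph*{Problem Description.}
A directed graph is \emph{$k$-edge strongly connected} if every vertex $u$ can
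reach every other vertex $v$ whenever fewer than $k$ edges are deleted. By
Menger's theorem this is the same as asking for $k$ edge-disjoint paths from $u$
to $v$. The graph is \emph{$k$-vertex strongly connected} if every $u$ can reach
every other $v$ whenever fewer than $k$ vertices different from $u$ and $v$ are
deleted. The maximal subgraphs of a graph $G$ with these properties are its
\emph{$k$-edge strongly connected components} (keSCCs) and its \emph{$k$-vertex
strongly connected components} (kvSCCs). We want to list their vertex sets for a
simple directed graph with $n$ vertices and $m$ edges.

\paragraph*{Our Results.}
The main theorem of Henzinger, Krinninger, and Loitzenbauer~\cite{HKL15} states
that the 2eSCCs and the 2vSCCs can be computed deterministically in time $O(n^2)$.
For constant $k>2$ they obtain $O(n^2\log n)$ for keSCCs and $O(n^3)$ for kvSCCs.
We prove one statement that contains all four bounds: \emph{for every constant
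$k\ge 2$ both the keSCCs and the kvSCCs can be computed deterministically in time
$O(n^2)$} (Theorems~\ref{th:corr} and~\ref{th:time}). The only algorithms we
take for granted are breadth-first search and the augmenting-path method of Ford
and Fulkerson. The constant in our running time is $k^{O(k)}$, and we make no
attempt to optimize it.

\paragraph*{Related Work.}
Splitting the graph along one small cut after another takes time $O(mn)$ for
$k=2$~\cite{Mak88,Jab14,GILP15}. To reach $O(n^2)$, Henzinger
et~al.~\cite{HKL15} look for cuts in subgraphs that keep $2^i$ incoming edges per
vertex. They relate ``almost top'' strongly connected components of $G$ to
dominators in flow graphs built from these subgraphs; for vertex connectivity the
construction depends on how many vertices have high degree. The cuts themselves
are found by linear-time algorithms for dominators, strong bridges, and strong
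articulation points~\cite{Tar76,GT85,BGK08,ILS12}, which in turn rest on
specialized data structures. For $k>2$ these are replaced by general connectivity
algorithms such as those of Gabow~\cite{Gab95,Gab06}. None of this is needed
below. We know of no other proof of the quadratic bound, and of no earlier
quadratic bound for $k>2$.

Chechik et~al.~\cite{CHI17} use local searches to obtain time $O(m^{3/2})$ for
$k=2$ and $O(m^{3/2}\log n)$ for keSCCs; for cuts with two large sides they still
call global algorithms of the kind just mentioned. Their result supersedes the
separate $O(m^2/\log n)$ bound for 2eSCCs in~\cite{HKL15}, which we do not revisit.
Forster et~al.~\cite{FNS20} make the dependence on $k$ polynomial by
randomization. If the connecting paths may leave the component, one obtains a
different problem; see~\cite{GILP15,GKK26}.

\paragraph*{Techniques.}
From~\cite{HKL15} we keep the outer recursion and the way it is paid for: it
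suffices to find a cut in time $O(n)$ per vertex of its smaller side, and to this
end one doubles a size parameter $s$ while searching both $G$ and its reverse.
We replace the method for finding the cut.

In a simple graph a search that stops after $O(s)$ vertices takes time $O(s^2)$.
With a budget of $O(ns)$ we can therefore search from $O(n/s)$ \emph{seeds}. We
maintain such a set of seeds that meets both sides of \emph{every} cut. From a
seed $x$, a constant number of searches either finds a cut or produces a constant
number of sets of size $s$ such that every side that contains $x$ contains one of
these sets entirely. Thus even unsuccessful searches make progress. They show
that all sides have at least $s$ vertices, and any hitting set of the sets they
produce can serve as the next set of seeds. A greedy hitting set is small enough
to continue with $2s$. When $s$ reaches $\Omega(n)$, only $O(1)$ seeds remain, and
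we test all pairs of them with augmenting paths.

Several ingredients are borrowed. Our local search is a variant of that of Chechik
et~al.~\cite{CHI17}, who introduced the branching over $O(k)$ paths to be
reversed. We add a conclusion about sides that are too large to be found. Local
searches from randomly sampled seeds, with fewer seeds at larger scales, appear
in~\cite{NSY19,FNS20}. Greedy hitting sets of neighborhoods are a standard
substitute for sampling~\cite{ACIM99}. Repeatedly shrinking a set that meets both
sides of a cut is the strategy of Li and Panigrahi~\cite{LP20}, who do so in
undirected graphs by expander decompositions. Our contribution is to let the
failed searches at one scale select the seeds for the next.

\paragraph*{Outline.}
Section~\ref{sec:prelim} fixes the notation and recalls basic facts about cuts.
Section~\ref{sec:local} describes the local search and the hitting set.
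Section~\ref{sec:algo} combines them into the $O(n^2)$-time algorithm.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k\ge2$ is a constant and $G=(V,E)$ is a directed graph with
$n=|V|\ge 1$ and $m=|E|$. It is \emph{simple}, i.e., it has no loops and no
parallel edges, although both $(u,v)$ and $(v,u)$ may be present. We write $G[S]$
for the subgraph induced by $S$, $G\setminus S$ for $G[V\setminus S]$, and
$\Rev(G)$ for $G$ with all edges reversed. The number of edges that leave a vertex
set $U$ in a graph $H$ is $\outd_H(U)$. Graphs are stored as doubly linked lists
of incoming and outgoing edges with cross pointers, so an edge can be deleted or
reversed in constant time.

We treat edge and vertex connectivity together. The terms \emph{$k$-connected},
\emph{kSCC}, and \emph{cut} always refer to whichever of the two has been chosen.
As in~\cite{HKL15}, a kvSCC may have $k$ or fewer vertices.

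\paragraph*{Cuts.}
A \emph{cut} of $G$ is a pair $(L,R)$ of disjoint non-empty vertex sets, its
\emph{sides}, such that with $Z=V\setminus(L\cup R)$ we have
\begin{itemize}
\item for edge connectivity: $Z=\emptyset$ and fewer than $k$ edges lead from $L$
to $R$;
\item for vertex connectivity: $|Z|<k$ and no edge leads from $L$ to $R$.
\end{itemize}
Note that $(L,R)$ is a cut of $G$ if and only if $(R,L)$ is a cut of $\Rev(G)$.

\begin{observation}\label{obs:cut}
A graph is $k$-connected if and only if it has no cut. If $(L,R)$ is a cut of $G$
and $G[C]$ is $k$-connected, then $C$ is disjoint from $L$ or from $R$.
\end{observation}
\begin{proof}
Given a cut, deleting the edges from $L$ to $R$, or the vertices of $Z$, destroys
all paths from $L$ to $R$. Conversely, if $u$ cannot reach $v$ after fewer than $k$
deletions, then the vertices reachable from $u$ and the other remaining vertices
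form a cut. Finally, if $C$ met both sides, then $(L\cap C,R\cap C)$ would be a
cut of $G[C]$.
\end{proof}

\paragraph*{Augmenting Paths.}
Given distinct vertices $x$ and $y$, the method of Ford and Fulkerson~\cite{FF62},
stopped after $k$ augmentations, finds a cut $(L,R)$ with $x\in L$ and $y\in R$ or
determines that there is none, in time $O(n+m)$. (For vertex connectivity there is
none if $(x,y)\in E$; otherwise one puts unit capacities on the vertices other than
$x$ and $y$.) We also use the fact behind this method directly. It holds because a
path that starts in $U$ alternately leaves and enters~$U$.

\begin{observation}\label{obs:reverse}
Reversing the edges of a simple path from $x\in U$ to $y$ decreases $\outd(U)$ by
one if $y\notin U$ and leaves it unchanged if $y\in U$.
\end{observation}

\paragraph*{Trees.}
Trees are rooted and directed away from the root. A \emph{subtree} is any
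connected part of a tree, rooted at its highest vertex. The following is folklore.

\begin{observation}\label{obs:tree}
Let $t\ge1$ be an integer. In a tree with $2kt$ edges one can find, in time $O(t)$,
$k$ edge-disjoint subtrees with at least $t$ edges each.
\end{observation}
\begin{proof}
Take a deepest vertex $v$ with at least $t$ edges below it. Each branch at $v$,
i.e., an edge to a child together with everything below that child, has at most $t$
edges. Collect branches until they have at least $t$ edges in total. They form a
subtree with fewer than $2t$ edges, and removing them (but not $v$) leaves a tree.
Hence this can be done $k$ times.
\end{proof}

\section{Local searches and hitting sets}\label{sec:local}

Let $x$ be a vertex of a graph $H$, and think of an unknown set $U\ni x$ with
fewer than $k$ outgoing edges. We want to find many vertices that all lie in~$U$.
Grow a search tree from $x$ and take $k$ edge-disjoint subtrees of it. One of them
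has no edge that leaves $U$. If its root is in $U$, then the whole subtree is in
$U$. If not, then reversing the tree path from $x$ to this root reduces the number
of edges that leave $U$, and we can try again. Procedure \explore{} follows all $k$
possibilities. The vertex $x$ and the size parameter $t$ stay fixed during the
recursion.

\begin{procedure}[ht]
\caption{Explore($H$, $j$)}
\lIf{$j=0$}{\Return}
grow a breadth-first search tree $T$ from $x$ in $H$, stopping as soon as it has
$2kt$ edges\;
\lIf{$T$ has fewer than $2kt$ edges}{abort all calls and output $W=V(T)$}
find subtrees $T_1,\dots,T_k$ of $T$ as in Observation~\ref{obs:tree}\;
\For{$i\leftarrow1$ \KwTo $k$}{
  report the set $V(T_i)$\;
  $H_i\leftarrow H$ with the path in $T$ from $x$ to the root of $T_i$ reversed\;
  $\explore(H_i,j-1)$\;
}
\end{procedure}

\begin{lemma}\label{lem:explore}
Let $H$ be a simple graph, $x$ a vertex of $H$, and $t\ge1$ an integer. Then
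$\explore(H,k)$ takes time $O(t^2)$ and either
\begin{enumerate}
\item[\textup{(a)}] aborts with a set $W\ni x$ such that $|W|\le 2kt$ and
$\outd_H(W)<k$, or
\item[\textup{(b)}] reports at most $2k^k$ sets, each with more than $t$ vertices,
such that every set $U\ni x$ with $\outd_H(U)<k$ contains one of them.
\end{enumerate}
\end{lemma}
\begin{proof}
There are at most $1+k+\dots+k^{k-1}\le 2k^{k-1}$ calls with $j\ge1$, and each
reports at most $k$ sets. Every edge scanned by a search has both ends in its
tree~$T$. Any two vertices are joined by at most two edges, also after reversals,
so a search takes time $O(t^2)$. Each path is reversed in place in time $O(t)$ and
is restored when the recursive call returns or aborts.

If a call aborts, then no edge leaves $W$ in the graph of this call. This graph
arose from $H$ by reversing at most $k-1$ paths that start at $x\in W$. Thus
$\outd_H(W)\le k-1$ by Observation~\ref{obs:reverse}, and (a) holds.

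Now assume that no call aborts, and fix $U\ni x$. We show by induction on $j$ that
during any call $\explore(H',j)$ with $\outd_{H'}(U)<j\le k$ a subset of $U$ is
reported. For $j=0$ the claim is vacuous. For $j\ge1$, one of the $k$ edge-disjoint
subtrees, say $T_i$, has no edge that leaves $U$. If its root is in $U$, then
$V(T_i)\subseteq U$. Otherwise $\outd_{H'_i}(U)<j-1$ by
Observation~\ref{obs:reverse}, and the induction hypothesis applies to
$\explore(H'_i,j-1)$.
\end{proof}

Next we restate the lemma in terms of the cuts of $G$. For vertex connectivity we
use the usual \emph{split graph}~\cite{FF62}: add for every $v\in V$ a new vertex
$v'$ and the edge $(v',v)$, and replace every edge $(u,v)\in E$ by $(u,v')$. The
split graphs of $G$ and $\Rev(G)$ are stored along with~$G$. After the following
proof the two kinds of connectivity need no separate treatment.
Let $c=2k^{k+1}$.

\begin{corollary}\label{cor:local}
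There is a procedure $\localsearch(G,x,s)$ that, for $x\in V$ and an integer
$1\le s\le n/(5k^2)$, takes time $O(s^2)$ and returns either a cut of $G$ or at
most $c$ subsets of $V$ of size exactly $s$. In the second case, for every cut
$(L,R)$ of $G$ with $x\in L$, one of the returned sets is contained in~$L$.
\end{corollary}
\begin{proof}
We apply Lemma~\ref{lem:explore} with $t=2ks$. In case (a) we then have
$|W|+k\le 4k^2s+k\le n$.

\emph{Edge connectivity.} Let $H=G$. In case (a) return the cut
$(W,V\setminus W)$. In case (b) return $s$ vertices of each reported set; the
claim follows with $U=L$.

\emph{Vertex connectivity.} Let $H$ be the split graph of $G$. In case (a) let
$S=W\cap V$, which contains $x$, and let $N$ be the set of vertices in
$V\setminus S$ that have an edge from $S$ in~$G$. For each $v\in N$ the graph $H$
has a path $u,v',v$ that starts in $W$ and ends outside of $W$. These paths are
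edge-disjoint for different $v$, so $|N|\le\outd_H(W)<k$. Hence $|S\cup N|<n$, and
we return the cut $(S,V\setminus(S\cup N))$.

In case (b) replace every $v'$ by $v$ in each reported set. At least $t/2=ks$
distinct vertices remain in the set, and we return $k$ disjoint subsets of size $s$
of them. Let $(L,R)$ be a cut with $x\in L$ and let $Z=V\setminus(L\cup R)$. The
only edges of $H$ that leave
\[
  U=L\cup\{v' \mid v\in L\cup Z\}
\]
are the edges $(z',z)$ with $z\in Z$. As $|Z|<k$, some reported set is contained in
$U$. The $k$ disjoint sets obtained from it lie in $L\cup Z$, and one of them
avoids~$Z$.
\end{proof}

The second tool is that a family of large sets can be hit by few vertices.

\begin{lemma}\label{lem:hit}
Let $\cF$ be a list of subsets of $V$, each of size $s\ge1$, and let $d\ge1$. There
is a procedure $\hitting(\cF,d)$ that takes time $O(n+s|\cF|)$ and returns a set of
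at most $|\cF|/d+dn/s$ vertices that meets every member of $\cF$.
\end{lemma}
\begin{proof}
List for each vertex the members that contain it. Go through the vertices once,
and select a vertex if it lies in at least $d$ members that have not been hit yet.
This selects at most $|\cF|/d$ vertices. Afterwards every vertex lies in fewer than
$d$ members that are not hit, so there are at most $dn/s$ such members. Select one
vertex from each of them. Every list is scanned at most twice, once to count and
once to mark members as hit.
\end{proof}

\section{kSCCs in \texorpdfstring{$O(n^2)$}{quadratic} time}\label{sec:algo}

Procedure \findcut{} starts with all vertices as seeds. In each round it searches
from every seed in both directions, replaces the seeds by a hitting set of the sets
found, and doubles~$s$.

\begin{procedure}[ht]
\caption{FindCut($G$)}
$X\leftarrow V$;\quad $s\leftarrow1$\;
\While{$s\le n/(5k^2)$}{
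  run $\localsearch(G,x,s)$ and $\localsearch(\Rev(G),x,s)$ for all $x\in X$\;
  \If{one of these calls returns a cut}{
    \Return this cut, with its sides exchanged if it was found in $\Rev(G)$\;
  }
  $\cF\leftarrow$ the list of all sets returned by these calls\;
  $X\leftarrow\hitting(\cF,8c)$;\quad $s\leftarrow2s$\;
}
\ForEach{ordered pair $(x,y)$ of distinct vertices of $X$}{
  \lIf{Ford--Fulkerson finds a cut $(L,R)$ with $x\in L$, $y\in R$}{\Return $(L,R)$}
}
\Return ``no cut''\;
\end{procedure}

\begin{lemma}\label{lem:find}
If $G$ has a cut, then $\findcut(G)$ returns a cut $(L,R)$ in time
$O(n\cdot\min\{|L|,|R|\})$. Otherwise it returns ``no cut'' in time $O(n^2)$.
\end{lemma}
\begin{proof}
We claim that whenever the condition of the while-loop is tested,
\begin{enumerate}
\item[(1)] each side of each cut of $G$ meets $X$ and has at least $s/2$ vertices,
and
\item[(2)] $|X|\le 32cn/s$.
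\end{enumerate}
Both hold for $X=V$ and $s=1$. Consider a round with parameter $s$ that finds no
cut, and let $X'$ be the new set of seeds. For any cut $(L,R)$, both $L$ and $R$
contain a seed by~(1). By Corollary~\ref{cor:local}, applied to $(L,R)$ in $G$ and
to $(R,L)$ in $\Rev(G)$, each of them contains a member of $\cF$. So each of them
meets $X'$ and has at least $s$ vertices, which is (1) for $2s$. Since
$|\cF|\le 2c|X|$, Lemma~\ref{lem:hit} gives
\[
  |X'|\le\frac{|X|}{4}+\frac{8cn}{s}\le\frac{16cn}{s}\,,
\]
which is (2) for $2s$. This proves the claim. By (1), if the final loop is reached,
it finds a cut whenever one exists.

By (2), a round takes time $O(|X|s^2+n+s|\cF|)=O(ns)$. In the final loop we have
$s>n/(5k^2)$, hence $|X|=O(1)$ by (2), and the loop takes time $O(n^2)=O(ns)$. As
$s$ doubles in every round, the total time is $O(ns^*)$, where $s^*\le n$ is the
last value of $s$. If a cut $(L,R)$ is returned, then $s^*\le2\min\{|L|,|R|\}$
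by~(1).
\end{proof}

It remains to split the graph along cuts until none is left. \emph{Algorithm kSCC}
calls $\decompose(G)$ and outputs the inclusion-wise maximal sets of the returned
list, each once. The last step matters only for vertex connectivity, where the two
subproblems may overlap.

\begin{procedure}[ht]
\caption{Decompose($G$)}
\If{$\findcut(G)$ returns a cut $(L,R)$}{
  \Return the concatenation of $\decompose(G\setminus R)$ and
  $\decompose(G\setminus L)$\;
}
\Return the list whose only entry is the vertex set of $G$\;
\end{procedure}

\begin{theorem}[Correctness]\label{th:corr}
For both edge and vertex connectivity, Algorithm kSCC outputs exactly the vertex
sets of the kSCCs of a simple directed graph $G$.
\end{theorem}
\begin{proof}
The recursion terminates because the sides of a cut are non-empty. By
Lemma~\ref{lem:find} and the first part of Observation~\ref{obs:cut}, every listed
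set induces a $k$-connected graph. By the second part and induction, every set that
induces a $k$-connected graph is contained in a listed set. Hence the two families
have the same maximal members.
\end{proof}

In the runtime analysis a cut $(L,R)$ is paid for by the $|L|\cdot|R|$ pairs of
vertices that it separates. We also have to check that the overlap of the
subproblems does no harm.

\begin{theorem}[Runtime]\label{th:time}
For every constant $k\ge2$ and for both edge and vertex connectivity, Algorithm kSCC
runs in deterministic time $O(n^2)$.
\end{theorem}
\begin{proof}
Let $n$ be the number of vertices of the input graph; its representation is set up
in time $O(n^2)$. For a call to \decompose{} let $p$ be the number of vertices of
its graph. A call is \emph{inner} if it finds a cut and a \emph{leaf} otherwise. For
an inner call let $\ell\le r$ be the sizes of the two sides and let
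$z=p-\ell-r\le k-1$. Its two children have $\ell+z<p$ and $r+z<p$ vertices.

\emph{There are $O(n)$ calls.} Give a call the weight $w=p-k+1$ and call it
\emph{large} if $w\ge1$. The weights of its two children are smaller than $w$ and
sum to $w+z-(k-1)\le w$. By induction, the recursion tree of a large call therefore
contains at most $2w-1$ large calls. The recursion tree of any other call contains
fewer than $2^k$ calls, since $p<k$. This gives $O(n)$ calls in total.

\emph{Cost of one call.} By Lemma~\ref{lem:find}, a leaf takes time $O(p^2)$ and an
inner call finds its cut in time $O(p\ell)$. We build the graph with $\ell+z$
vertices as a new copy by scanning the edge lists of these vertices. We obtain the
other graph in place by deleting the $\ell$ vertices of the smaller side. Split
graphs are handled in the same way, with $v'$ treated like $v$. This also takes time
$O(p\ell)$, which is $O(\ell r)$ because $p\le(k+1)r$.

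\emph{Total cost.} Every inner call satisfies
$(\ell+z)^2+(r+z)^2+2\ell r=p^2+z^2$. Summing over all inner calls and cancelling
the terms that occur on both sides yields
\[
  \sum_{\text{leaves}}p^2+\sum_{\text{inner}}2\ell r
  \;=\;n^2+\sum_{\text{inner}}z^2\;=\;n^2+O(n)\,.
\]
Thus $\decompose(G)$ takes time $O(n^2)$.

Finally, the returned list has $O(n)$ entries of total size
$n+\sum_{\text{inner}}z=O(n)$. We go through the entries in turn. For each entry
that is still present we mark its vertices and, in one scan of the list, delete all
other entries that are contained in it. This leaves one copy of each maximal set
and takes time $O(n^2)$.
\end{proof}

\end{document}
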